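\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Id}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fin}{\mathrm{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tukey types of flat ideals via interval partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Hru\v{s}\'ak, Rojas-Rebolledo, and Solecki that characterizes gradually flat ideals among flat ideals. We observe that flat ideals are fragmented. Each side of the dichotomy for flat ideals is then witnessed by one explicit map. In particular, a single map reduces a gradually flat ideal both to the density zero ideal and to the summable ideal.
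\end{abstract}

\maketitle

\section{Introduction}

This note concerns the {\bf Tukey order} on $F_\sigma$ ideals of subsets of $\omega$, ordered by inclusion; the subject goes back to \cite{Tu,Is}, and its definable part is developed in \cite{LV,ST}. A function between directed orders is a {\bf Tukey map} if the preimage of each bounded set is bounded, where bounds are upper bounds. The existence of such a map from $P$ to $Q$ is denoted by $P\leq_T Q$, and $P\equiv_T Q$ means that there are Tukey maps in both directions. Our reference orders are $\omega^\omega$ with the pointwise order, $[\mathfrak c]^{<\omega}$ with inclusion, and the {\bf summable} and {\bf density zero} ideals
\[
l_1=\Big\{A\subseteq\omega: \sum_{i\in A}\frac1{i+1}<\infty\Big\}\ \subseteq\ \cZ_0=\Big\{A\subseteq\omega:\lim_n\frac{|A\cap n|}{n}=0\Big\}.
\]
As usual, $n=\{0,\dots,n-1\}$. Each directed order of size at most $\mathfrak c$ is Tukey below $[\mathfrak c]^{<\omega}$, by any injection into the singletons.

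A {\bf lower semicontinuous (lsc) submeasure} is a monotone, subadditive function $\varphi\colon\cP(\omega)\to[0,\infty]$ with $\varphi(\emptyset)=0$ and $\varphi(x)=\sup_n\varphi(x\cap n)$ for all $x$. Mazur \cite{Maz} showed that the $F_\sigma$ ideals are exactly the ideals
\[
\Fin(\varphi)=\{x\subseteq\omega:\varphi(x)<\infty\}
\]
with $\varphi$ an lsc submeasure. A family $F\subseteq\Fin(\varphi)$ is bounded when $\varphi(\bigcup F)<\infty$. If it is unbounded, then by semicontinuity it has finite subfamilies whose unions have arbitrarily large submeasure.

He, Hru\v{s}\'ak, Rojas-Rebolledo, and Solecki \cite{HHRS} introduced flat and gradually flat ideals. They proved that, for a flat ideal, gradual flatness is equivalent to each of six other conditions. Our aim is a simpler proof of this result, which is Theorem~\ref{T:main} below. The proof in \cite{HHRS} adapts a dichotomy argument from \cite{HRZ} and quotes a combinatorial claim from that paper. It reaches $\cZ_0$ through a direct sum of auxiliary ideals, using a reduction from \cite{LV}, and it reaches $l_1$ through the theorem $\cZ_0\leq_T l_1$. We need none of these ingredients.

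First, we show in Lemma~\ref{L:frag} that membership in a flat ideal can be tested on the pieces of one partition of $\omega$ into intervals. Next, for an ideal that is not gradually flat, we write down a strongly unbounded family indexed by the reals, Theorem~\ref{T:dich}. For a gradually flat ideal, the partition gives a counting criterion for boundedness, Lemma~\ref{L:thin}, from which the other conditions are read off. The last section is independent of the rest. It contains a direct proof of the theorem from \cite{HHRS} on $G_\delta$ ideals of compact sets.

\section{Flat ideals are fragmented}

We recall the definitions from \cite{HHRS}. An lsc submeasure $\varphi$ is
\begin{enumerate}
\item[---] {\bf flat} if for every $M>0$ there is $N>0$ with the following property: for every finite $a$ with $\varphi(a)<N$ there is $j$ such that $\varphi(a\cup b)<N$ whenever $b\subseteq\omega\setminus j$ and $\varphi(b)<M$;
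\item[---] {\bf gradual} if for every $M>0$ there is $N>0$ with the following property: for every $l$ there is $j$ such that any union of at most $l$ subsets of $\omega\setminus j$, each of submeasure $<M$, has submeasure $<N$.
\end{enumerate}
In both cases, we call $N$ a {\bf witness} for $M$. An ideal is {\bf flat} if it equals $\Fin(\varphi)$ for a flat $\varphi$, and {\bf gradually flat} if $\varphi$ can be taken both flat and gradual.

The fragmented ideals of \cite{HRZ} are flat, as noted in \cite{HHRS}. The next lemma gives the converse for proper ideals containing the finite sets. The splitting into even and odd intervals in its proof is taken from \cite[Section~5]{HHRS}, where it is applied to gradually flat submeasures. The point here is that flatness alone suffices.

\begin{lemma}\label{L:frag}
If $\varphi$ is flat, then there are integers $0=m_0<m_1<\cdots$ such that, for all $x\subseteq\omega$,
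\begin{equation}\label{E:frag}
\sup_n\varphi\big(x\cap[m_n,m_{n+1})\big)<\infty\ \Longrightarrow\ \varphi(x)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For each integer $M\geq1$, let $N_M$ be a witness of flatness for $M$. Given $m_n$, there are finitely many pairs $(M,a)$ with $1\leq M\leq n$ and $a\subseteq m_n$. So we can choose $m_{n+1}>m_n$ such that, for all these pairs and all $b\subseteq\omega\setminus m_{n+1}$,
\begin{equation}\label{E:step}
\big(\varphi(a)<N_M\hbox{ and }\varphi(b)<M\big)\ \Longrightarrow\ \varphi(a\cup b)<N_M.
\end{equation}
Suppose that all the sets $x_n=x\cap[m_n,m_{n+1})$ have submeasure less than an integer $M$. For $n\geq M$, \eqref{E:step} applies to $b=x_{n+1}$ and any $a\subseteq x_0\cup\dots\cup x_{n-1}$. By induction, starting from $a=\emptyset$, all finite partial unions of
\[
x_{M+1}\cup x_{M+3}\cup\cdots\quad\hbox{and of}\quad x_{M+2}\cup x_{M+4}\cup\cdots
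\]
have submeasure $<N_M$. Semicontinuity gives $\varphi(x)\leq (M+1)M+2N_M$.
\end{proof}

By monotonicity of $\varphi$, \eqref{E:frag} remains true for every subsequence of $(m_n)$ that starts with $0$.

\section{Strongly unbounded sets in flat ideals}

A set is {\bf strongly unbounded} if none of its infinite subsets is bounded. The following dichotomy is \cite[Theorem~4.2]{HHRS}; for fragmented ideals, it was obtained earlier in \cite[Theorem~2.4]{HRZ}. Our proof uses finite sets of rationals as indices, in the manner of the classical constructions of independent families; compare \cite{Ha}.

\begin{theorem}\label{T:dich}
Let $\Id=\Fin(\varphi)$, where $\varphi$ is flat and not gradual. Then $\Id$ has a strongly unbounded subset of size $\mathfrak c$, and $\Id\equiv_T[\mathfrak c]^{<\omega}$.
\end{theorem}

\begin{proof}
Take $(m_n)$ from Lemma~\ref{L:frag}, and fix $M$ that has no witness of graduality. For each integer $N\geq1$, there is then $l_N$ such that, for every $j$, we can find finite sets $b_0,\dots,b_{l_N}\subseteq\omega\setminus j$ with
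\begin{equation}\label{E:bad}
\varphi(b_i)<M\hbox{ for all }i,\quad\hbox{and}\quad\varphi(b_0\cup\dots\cup b_{l_N})>N.
\end{equation}
(Use that $N+1$ is not a witness, make the sets finite by semicontinuity, and pad the list with empty sets.)

Let $T$ be the countable set of pairs $t=(N,Q)$, where $N\geq 1$ and $Q$ is a set of $l_N$ rationals. Going through an enumeration of $T$, choose for each $t=(N,Q)$ sets $b^t_0,\dots,b^t_{l_N}$ as in \eqref{E:bad}, lying beyond all the intervals $[m_n,m_{n+1})$ that meet previously chosen sets. For $z\in\mathbb R$, put
\[
G(z)=\bigcup_{t=(N,Q)\in T} b^t_{|Q\cap(-\infty,z)|}.
\]
Each interval $[m_n,m_{n+1})$ meets at most one term of this union, so $G(z)\in\Id$ by \eqref{E:frag}.

Let $Z\subseteq\mathbb R$ be infinite, and let $N\geq1$. Pick $z_0<\dots<z_{l_N}$ in $Z$, and let $Q$ consist of one rational from each of the $l_N$ gaps between these points. For $t=(N,Q)$, we have $b^t_i\subseteq G(z_i)$ for all $i$, so $\varphi(\bigcup G[Z])>N$. Thus, $G$ maps infinite sets to unbounded sets. In particular, $G$ is finite-to-one, and its range is strongly unbounded and has size $\mathfrak c$. Since unbounded subsets of $[\mathfrak c]^{<\omega}$ are infinite, any injection of $[\mathfrak c]^{<\omega}$ into this range is a Tukey map.
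\end{proof}

\section{Characterizations of gradual flatness}

Two more notions enter the theorem. A set is {\bf weakly bounded} if each of its infinite subsets has an infinite bounded subset. An ideal is {\bf $\sigma$-weakly bounded} \cite{LV} if countably many weakly bounded sets cover it.

The second notion comes from Fremlin's game $\Gamma_1(\Id)$, which we take in the form given in \cite{HHRS}. Put $U_{-1}=\Id$. In move $n\in\omega$,
\begin{enumerate}
\item[---] Player I writes $U_{n-1}$ as the union of countably many sets;
\item[---] Player II selects one of them, $U_n$, and a sequence $(x^n_i)_i$ in $U_n$;
\item[---] Player I selects an infinite $A_n\subseteq\omega$;
\item[---] Player II selects $p_n\in\omega$.
\end{enumerate}
Player I wins exactly when $\{x^n_i: n\in\omega,\ i\in A_n\cap p_n\}$ is bounded in $\Id$. The ideal $\Id$ is {\bf Fremlin} if Player I has a winning strategy.

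\begin{theorem}[{\cite[Theorem~5.1]{HHRS}}]\label{T:main}
For a flat ideal $\Id$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Id$ is gradually flat.
\item[(ii)] $\Id\leq_T\cZ_0$.
\item[(iii)] $\Id\leq_T l_1$.
\item[(iv)] $\Id\not\equiv_T[\mathfrak c]^{<\omega}$.
\item[(v)] $\Id$ is Fremlin.
\item[(vi)] $\Id$ is $\sigma$-weakly bounded.
\item[(vii)] $\omega^\omega\not\leq_T\Id$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{T:dich}, this shows that if one flat submeasure defining $\Id$ is gradual, then all of them are. So \cite[Lemma~4.1]{HHRS} is also a consequence.

Some steps of the proof have earlier sources. The idea of bounding a family by counting its traces, and the strategy for Player~I, come from \cite{HHRS}; Player~II's strategy is a variant of the one in \cite[Lemma~5.3]{HHRS}. The map in (i)$\Rightarrow$(ii),\,(iii) codes traces by stochastically independent sets, a device familiar from Bartoszy\'nski's work on the additivity of measure \cite{Ba}. The implication (vi)$\Rightarrow$(vii) is from \cite{LV}.

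We start with two lemmas. Given $\varphi$ and an integer $k\geq1$, write
\[
\cX_k=\{x\subseteq\omega:\varphi(x)<k\}.
\]
The {\bf traces} of a family $F$ on $m$ are the sets $x\cap m$ with $x\in F$.

\begin{lemma}\label{L:thin}
Let $\varphi$ be flat and gradual. There are integers $0=m_0<m_1<\cdots$ with the following property. If $F\subseteq\cX_k$ for some $k$, and $F$ has at most $(n+1)^2$ traces on $m_n$ for all large $n$, then $F$ is bounded in $\Fin(\varphi)$.
\end{lemma}

\begin{proof}
Let $N_k$ be a witness of graduality for $k$. Thin out the sequence from Lemma~\ref{L:frag}, keeping $m_0=0$, so that, for $1\leq k\leq n$, any union of at most $(n+2)^2$ members of $\cX_k$ disjoint from $m_n$ has submeasure $<N_k$.

Let $F$ be as in the statement. The set $(\bigcup F)\cap[m_n,m_{n+1})$ is the union of the finitely many sets $x\cap[m_n,m_{n+1})\in\cX_k$ with $x\in F$, so its submeasure is finite. For large $n$, there are at most $(n+2)^2$ such sets, so its submeasure is $<N_k$. Now \eqref{E:frag} gives $\varphi(\bigcup F)<\infty$.
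\end{proof}

The second lemma is well known; see, for example, \cite[Section~3]{BL}.

\begin{lemma}\label{L:sep}
Neither $l_1$ nor $\cZ_0$ has an uncountable strongly unbounded subset.
\end{lemma}

\begin{proof}
Each of the two ideals has the form $\cJ=\{A:\lim_n\nu(A\setminus n)=0\}$, where $\nu(A)$ is $\sum_{i\in A}1/(i+1)$ or $\sup_{n\geq1}|A\cap n|/n$, respectively. The metric $\nu(A\triangle B)$ on $\cJ$ is separable, as the finite sets are dense. So an uncountable subset of $\cJ$ contains distinct sets $A,A_0,A_1,\dots$ with $\nu(A_i\triangle A)<2^{-i}$. For every $t$, the set $B=\bigcup_iA_i$ is covered by $A\cup A_0\cup\dots\cup A_t\in\cJ$ together with a set of $\nu$-submeasure at most $2^{-t}$. Hence $B\in\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In the implications starting from (i), we fix a flat and gradual $\varphi$ with $\Id=\Fin(\varphi)$, and a sequence $(m_n)$ from Lemma~\ref{L:thin}.

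\smallskip
(i)$\Rightarrow$(ii),\,(iii)\; Let $q_n=(n+1)^2$. Let $r_n$ be the number of functions from $\cP(m_n)$ to $\{0,\dots,q_n-1\}$, and identify the interval $[r_n,2r_n)$ with the set of these functions. For $a\subseteq m_n$, let $D_n(a)\subseteq[r_n,2r_n)$ consist of the functions that vanish at $a$. Each $D_n(a)$ has $r_n/q_n$ elements, while the union of $q_n$ of these sets, for distinct $a$, has
\begin{equation}\label{E:half}
r_n\big(1-(1-1/q_n)^{q_n}\big)>r_n/2
\end{equation}
elements. For $x\in\Id$, let $k_x$ be the least integer greater than $\varphi(x)$, and put
\[
f(x)=\{0,\dots,k_x-1\}\cup\bigcup_nD_n(x\cap m_n).
\]
The sum of $1/(i+1)$ over $D_n(a)$ is at most $1/q_n$, so $f(x)\in l_1\subseteq\cZ_0$.

To see that $f$ is a Tukey map into both ideals, it suffices to show that the family $F=\{x\in\Id:f(x)\subseteq A\}$ is bounded for every $A\in\cZ_0$. Pick $k\geq1$ outside of $A$. Then $k_x\leq k$ for all $x\in F$, so $F\subseteq\cX_k$. If $F$ has at least $q_n$ traces on $m_n$, then $|A\cap 2r_n|>r_n/2$ by \eqref{E:half}. Since $A\in\cZ_0$ and $r_n\to\infty$, this happens for only finitely many $n$. By Lemma~\ref{L:thin}, $F$ is bounded.

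\smallskip
(i)$\Rightarrow$(vi)\; Call a sequence $(y_i)$ {\bf fast} if $y_i\cap m_l=y_l\cap m_l$ whenever $i\geq l$. By compactness of $\cP(\omega)$, every sequence has a fast subsequence. A fast sequence in $\cX_k$ has at most $l+1$ traces on $m_l$, so it is bounded by Lemma~\ref{L:thin}. Thus, each $\cX_k$ is weakly bounded.

\smallskip
(i)$\Rightarrow$(v)\; In move $0$, Player I plays the cover $\{\cX_k:k\geq1\}$. In move $n\geq1$, Player I partitions $U_{n-1}$ according to the trace on $m_n$. In every move, $A_n$ is chosen so that it selects a fast subsequence $(y^n_i)_i$ of $(x^n_i)_i$.

All the sets $y^n_i$ lie in $U_0$, which is one of the $\cX_k$. Fix $l$. The sets $y^n_i$ with $n\geq l$ lie in $U_l$, so they share one trace on $m_l$. By fastness, for each $n$, so do the sets $y^n_i$ with $i\geq l$. Hence every trace of $\{y^n_i:n,i\in\omega\}$ on $m_l$ comes from one of the $(l+1)^2$ pairs with $n,i\leq l$. By Lemma~\ref{L:thin}, this family is bounded, and Player I wins.

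\smallskip
(vi)$\Rightarrow$(vii)\; Suppose that $\Id=\bigcup_{k\in\omega}W_k$ with each $W_k$ weakly bounded, and that $h\colon\omega^\omega\to\Id$ is a Tukey map. Each set $E_k=\{g(k):h(g)\in W_k\}$ is finite. Otherwise, take $g_i$ with $h(g_i)\in W_k$ and $g_i(k)\to\infty$; then some subsequence of $(h(g_i))$ is bounded, but no subsequence of $(g_i)$ is. Now choose $g$ with $g(k)\notin E_k$ for all $k$. Then $h(g)$ lies in no $W_k$, a contradiction.

\smallskip
(vii)$\Rightarrow$(iv)\; This holds because $\omega^\omega\leq_T[\mathfrak c]^{<\omega}$.

\smallskip
It remains to show that each of (ii)--(v) implies (i). Assume that (i) fails, and let $\Id=\Fin(\varphi)$ with $\varphi$ flat. Then $\varphi$ is not gradual. By Theorem~\ref{T:dich}, (iv) fails, and $\Id$ has an uncountable strongly unbounded subset $S$. A Tukey map is finite-to-one on $S$ and sends $S$ to a strongly unbounded set, so (ii) and (iii) fail by Lemma~\ref{L:sep}. Finally, Player II wins $\Gamma_1(\Id)$ by keeping $U_n\cap S$ uncountable, playing distinct $x^n_i\in U_n\cap S$, and choosing $p_n$ with $\varphi(\bigcup_{i\in A_n\cap p_n}x^n_i)>n$. So (v) fails as well.
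\end{proof}

\section{Reductions to $G_\delta$ ideals of compact sets}

The theorem below is proved in \cite{HHRS} using another game of Fremlin and the fact that $G_\delta$ ideals of compact sets are $\sigma$-ideals. The case of the ideal of compact nowhere dense sets is due to Beros and Larson \cite[Theorem~4.2]{BL}. We argue directly, with the standard recursion that extracts bounded subsequences from convergent ones; compare \cite{ST}. Spaces of compact sets carry the Vietoris topology.

\begin{theorem}[{\cite[Theorem~2.1]{HHRS}}]
Let $\Id$ be an $F_\sigma$ ideal on $\omega$, and let $\cJ$ be a $G_\delta$ ideal of compact subsets of a Polish space. If $\Id\leq_T\cJ$, then $\Id$ is countably generated.
\end{theorem}

\begin{proof}
Write $\Id=\Fin(\varphi)$, and let $f\colon\Id\to\cJ$ be a Tukey map. The space $\cJ$ is Polish; fix a compatible complete metric $d$ on it. It is enough to show that each $K\in\cJ$ has a neighborhood in $\cJ$ with bounded preimage. Indeed, countably many such neighborhoods cover $\cJ$, and bounds for their preimages generate $\Id$.

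Suppose that $K$ has no such neighborhood. Starting with $K_0=K$, we construct $K_0\subseteq K_1\subseteq\cdots$ in $\cJ$. The map $L\mapsto K_n\cup L$ is continuous and sends $K$ to $K_n$. So $K$ has a basic Vietoris neighborhood $V$ in $\cJ$ with $d(K_n\cup L,K_n)<2^{-n}$ for all $L\in V$. Since $f^{-1}[V]$ is unbounded, it has a finite subset $F_n$ with $\varphi(\bigcup F_n)>n$. Put $K_{n+1}=K_n\cup\bigcup f[F_n]$. Basic Vietoris neighborhoods are closed under nonempty finite unions, so $d(K_{n+1},K_n)<2^{-n}$.

The increasing sequence $(K_n)$ converges in $\cJ$, and its limit contains every $K_n$. Thus, $f$ maps the unbounded family $\bigcup_nF_n$ to a bounded one, a contradiction.
\end{proof}

\end{document}
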